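\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\soc}{\operatorname{Soc}}

\begin{document}

\title{A short proof of the classification of braces of order $p^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of Bachiller's classification of the left braces of
order $p^3$, with their socles and multiplicative groups, for every prime $p$. The braces
are sorted by the order of $G*G$, so that the three additive groups can be treated
together. No extension theory and no earlier classification of braces is needed.
\end{abstract}

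\section{Introduction}

A \emph{left brace}, here simply a \emph{brace}, is an abelian group $(G,+)$ with a second
group law $\cdot$ such that $a\cdot(b+c)+a=a\cdot b+a\cdot c$ for all $a,b,c\in G$. Both
groups have neutral element $0$, and $\lambda_a(b)=a\cdot b-a$ defines a morphism
$\lambda:(G,\cdot)\to\aut(G,+)$. Its kernel is the \emph{socle} $\soc(G)$. We put
$$a*b=\lambda_a(b)-b=a\cdot b-a-b,$$
and write $X*Y$ for the additive subgroup generated by all $a*b$ with $a\in X$, $b\in Y$.
Rump \cite{Rump1} introduced braces as a generalization of radical rings that governs the
involutive set-theoretic solutions of the Yang--Baxter equation; see also \cite{CJO}.

The braces of order $p^3$ were classified by Bachiller \cite{Ba}, and his list is the
starting point of later classifications of solutions \cite{DW}. His proof takes the cyclic
additive group from \cite{Rump2}. For each of the other two additive groups, it rebuilds $G$
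from every possible quotient $G/\soc(G)$ by an extension theorem, and solves the resulting
conjugacy problems in $\aut(G,+)$. Trivial socles require a separate search for bijective
cocycles. Nejabati Zenouz \cite{NZ} obtained the braces again, among the skew braces of order
$p^3$, by enumerating regular subgroups of holomorphs. There is also a method based on
pre-Lie rings \cite{Sm,Pu}, but in order $p^n$ it assumes $p>n+1$, which here excludes $2$
and $3$.

Our purpose is to prove the whole classification directly. If $G*G$ has order $p$, the brace
is a ring, given by a bilinear form in at most two variables. If $G*G$ has order $p^2$ and the
socle is non-trivial, the brace is described by four scalars attached to one element $x$. The
only relation that we need between them says that $x$ commutes with $x^p$. If the socle is
trivial, one commutator relation forces $p=2$ and leaves two braces.

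Several ingredients are borrowed. Lemma~\ref{free} and the power formula are used in
\cite{Ba}, and Lemma~\ref{flag} is a form of Rump's left nilpotency of braces of prime power
order \cite{Rump1}. The description of braces by regular affine groups is standard
\cite{CR,GV}. Section~\ref{rings} is the classical treatment of small nilpotent rings by
bilinear forms \cite{KP}, and it merges several matrix reductions of \cite{Ba}. The elements
$x*x$, $x*(x*x)$ and $(x*x)*x$ are used in \cite{DKS} to describe one-generator nilpotent
braces, and their pre-Lie analogues are used in \cite{Pu}. The simplification comes from the
division into cases and from the arguments of Section~\ref{big}.

Section~\ref{prelim} contains three short lemmas, and Section~\ref{main} states the theorem.
Sections~\ref{rings} and~\ref{big} classify the braces, and Section~\ref{groups} identifies
their socles and multiplicative groups.

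\section{Preliminary results}\label{prelim}

In terms of $*$, the properties of $\lambda$ read
\begin{equation}\label{star}
a*(b+c)=a*b+a*c,\qquad (a\cdot b)*c=a*c+b*c+a*(b*c).
\end{equation}
In particular, the set $a*G=\{a*b: b\in G\}$ is an additive subgroup. Two elements $a,b$
commute if and only if $a*b=b*a$. If $\lambda_a$ and $\lambda_b$ commute, then
$a*(b*c)=b*(a*c)$ for all $c$.

The left multiplications $b\mapsto a+\lambda_a(b)$ form a regular group of affine
permutations of $(G,+)$. Conversely, any regular group of affine permutations defines a brace:
let $a\cdot b$ be the image of $b$ under the member that sends $0$ to $a$. It follows that an
operation $*$ on a finite abelian group defines a brace, with $a\cdot b=a+b+a*b$, whenever
it satisfies \eqref{star} and all the maps $b\mapsto a*b$ are nilpotent. Indeed, the maps
$b\mapsto a\cdot b$ are then affine permutations, and \eqref{star} says that they are closed
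under composition. Nilpotent rings are examples.

From now on, $G$ is a brace of order $p^3$.

\begin{lemma}\label{free}
If $a\neq0$, then $a\notin a*G$.
\end{lemma}
\begin{proof}
Otherwise $a*b=-a$ for some $b$. Then $a\cdot b=b$, so $a=0$.
\end{proof}

\begin{lemma}\label{flag}
There are additive subgroups $Z\subset N$, of orders $p$ and $p^2$, such that
$$G*G\subseteq N,\qquad G*N\subseteq Z,\qquad G*Z=0.$$
If $\soc(G)\neq0$, we can take $Z\subseteq\soc(G)$. Both $Z$ and $N$ are subgroups of
$(G,\cdot)$, and $N$ is normal.
\end{lemma}
\begin{proof}
For $s\in\soc(G)$ we have $s\cdot a=s+a$, so the socle is an additive subgroup. The element
$s'=a\cdot s\cdot a^{-1}$ is also in the socle, and $s'+a=a\cdot s=a+\lambda_a(s)$. Hence the
socle is $\lambda$-invariant.

A finite $p$-group of automorphisms of a non-zero finite abelian $p$-group fixes an element
of order $p$. Apply this to $\soc(G)$, or to $G$ if the socle is zero, to get $Z$. Apply it to
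$G/Z$ to get $N$, and to $G/N$ to get $G*G\subseteq N$. The two operations agree on $Z$.
Finally, $a\mapsto a+N$ is a morphism $(G,\cdot)\to(G/N,+)$ with kernel $N$.
\end{proof}

Thus $(\lambda_a-\id)^3=0$, and expanding $a^n=a+\lambda_a(a)+\dots+\lambda_a^{n-1}(a)$ gives
\begin{equation}\label{power}
a^n=na+\binom n2\,a*a+\binom n3\,a*(a*a).
\end{equation}

\begin{lemma}\label{gens}
Let $x\in G\setminus N$, $y\in N\setminus Z$ and $0\neq z\in Z$. The nine products $u*v$ with
$u,v\in\{x,y,z\}$ generate $G*G$. No other brace structure on $(G,+)$ has the same nine
products.
\end{lemma}
\begin{proof}
The chain $0\subset Z\subset N\subset G$ has prime indices in both groups, so $x,y,z$ generate
both. The first claim follows, since $(a\cdot b)*G\subseteq a*G+b*G$ by \eqref{star}. The nine
products determine the left multiplications by $x,y,z$. These generate the regular group of all
left multiplications, which determines the brace.
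\end{proof}

To name the multiplicative groups, we recall the five groups of order $p^3$
\cite[Chapter~5]{Go}. The abelian ones are $\Z/(p^3)$ and
$$E_\nu=\langle x,y,z\mid px=\nu z,\ py=pz=0\rangle,\qquad \nu\in\{0,1\},$$
so $E_0\cong(\Z/(p))^3$ and $E_1\cong\Z/(p)\times\Z/(p^2)$. For odd $p$, the non-abelian ones
are $M(p)$, of exponent $p$, and $M_3(p)$, of exponent $p^2$. For $p=2$, they are the dihedral
group $D_4$, with five involutions, and the quaternion group $Q$, with one. For odd $p$ and
$u,t\in\Z/(p)$, we abbreviate
$$H(u,t)=\begin{cases}
E_0,&u=0,\ t=0,\\
E_1,&u\neq0,\ t=0,\\
M(p),&u=0,\ t\neq0,\\
M_3(p),&u\neq0,\ t\neq0.
\end{cases}$$

\section{Main theorem}\label{main}

\paragraph{Notation.} Elements of $E_\nu$ are written $a=ix+jy+kz$ and $a'=i'x+j'y+k'z$, with
coefficients in $\{0,\dots,p-1\}$. For odd $p$, let $\Delta=\{1,\varepsilon\}$, where
$\varepsilon$ is a fixed non-square modulo $p$. For $p=2$, let $\Delta=\{1\}$. The parameters
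below take all the values
$$\nu\in\{0,1\},\qquad\gamma\in\Z/(p),\qquad\delta\in\Delta,\qquad
\tau\in\{0,1,\dots,\lfloor p/2\rfloor\}.$$

\begin{theorem}[Bachiller]\label{thm}
Let $p$ be a prime. Each entry of the following table defines a brace, with
$a\cdot a'=a+a'+a*a'$, and each brace of order $p^3$ is isomorphic to exactly one entry.
Rows 14--17 occur only for $p=2$.
\begin{center}\upshape\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{r|l|l|l|l|l}
 & $(G,+)$ & $a*a'$ & $|\soc(G)|$ & $(G,\cdot)$, $p\neq2$ & $(G,\cdot)$, $p=2$\\ \hline
1 & any & $0$ & $p^3$ & $(G,+)$ & $(G,+)$\\ \hline
2 & $\Z/(p^3)$ & $p^2aa'$ & $p^2$ & $\Z/(p^3)$ & $\Z/(8)$\\
3 & $E_1$ & $ii'y$ & $p^2$ & $E_1$ & $E_1$\\
4 & $E_\nu$ & $(ii'+\tau ij'+\delta jj')z$ & $p$ & $H(\nu,\tau)$
  & $E_1$ ($\tau=0$); $[Q,D_4]$ ($\tau=1$)\\
5 & $E_\nu$ & $jj'z$ & $p^2$ & $E_\nu$ & $E_1$\\
6 & $E_\nu$ & $(ij'+jj')z$ & $p^2$ & $H(\nu,1)$ & $[D_4,Q]$\\
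7 & $E_0$ & $(ji'-ij')z$ & $p$ & $M(p)$ & $E_0$\\
8 & $E_1$ & $(ji'+\gamma ij')z$ & $p$ ($p^2$ if $\gamma=0$) & $H(1,\gamma-1)$
  & $D_4$ ($\gamma=0$); $E_1$ ($\gamma=1$)\\
9 & $E_1$ & $ij'z$ & $p^2$ & $M_3(p)$ & $D_4$\\
10 & $E_1$ & $(ii'+ji'-ij')z$ & $p$ & $M_3(p)$ & $E_0$\\
11 & $E_1$ & $ii'z$ & $p^2$ & $E_1$ & $E_0$\\ \hline
12 & $\Z/(p^3)$ & $paa'$ & $p$ & $\Z/(p^3)$ & $E_1$\\
13 & $E_\nu$ & see \eqref{family} & $p$ ($p^2$ if $\beta=0$)
  & $H\bigl(\nu+\binom p3\alpha,\ \alpha-\beta\bigr)$ & $E_1$\\
14 & $\Z/(8)$ & $(3^a-1)a'$ & $4$ & & $Q$\\
15 & $\Z/(8)$ & $(7^a-1)a'$ & $4$ & & $D_4$\\
16 & $E_1$ & $i'(ky+iz)$ & $2$ & & $D_4$\\
17 & $E_\nu$ & see \eqref{exceptional} & $1$ & & $D_4$
\end{tabular}
\end{center}
Here $[X,Y]$ means $X$ for $\nu=0$ and $Y$ for $\nu=1$. In row 13,
\begin{equation}\label{family}
a*a'=ii'y+\Bigl(\alpha ij'+\beta ji'+(\alpha-\beta)\tbinom i2 i'\Bigr)z.
\end{equation}
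For odd $p$, the pair $(\alpha,\beta)$ is $(\gamma,1)$ or $(1,0)$ if $\nu=0$, and
$(\gamma,\delta)$ or $(\delta,0)$ if $\nu=1$. For $p=2$, it is $(1,1)$. In row 17,
\begin{equation}\label{exceptional}
a*a'=(i+k+ij)i'y+\bigl(ij'+(\nu i+j+k+ik)i'\bigr)z.
\end{equation}
In particular, there are $27$ braces of order $8$, and $6p+19$ braces of order $p^3$ for odd $p$.
\end{theorem}

\begin{remark}
To recover the formulas of \cite[Theorems~3.1 and~3.2]{Ba}, write $ix+jy+kz$ as the column
$(k,j,i)^t$ in $E_0$ and as $(j,i+pk)^t$ in $E_1$. Only two entries need a previous change of
generators: replace $y$ by $y-x$ in row 6 with $\nu=0$, and by $y+z$ in row 17 with $\nu=1$.

The table corrects two multiplicative groups that the 2014 preprint of \cite{Ba} gives as
$M_3(p)$. The trivial brace on $E_1$ has group $E_1$. For $p=3$, row 13 with $\nu=1$ and
$(\alpha,\beta)=(-1,0)$ has group $M(3)$.
\end{remark}

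By Lemma~\ref{flag}, $G*G$ has order $1$, $p$ or $p^2$. These are its orders in the three
blocks of the table, so the blocks can be treated separately. The first consists of the three
trivial braces.

\section{$G*G$ of order $p$}\label{rings}

In this section, put $Z=G*G$. It is $\lambda$-invariant of order $p$, so $G*Z=0$. For
$0\neq z\in Z$, Lemma~\ref{free} shows that $z*G$ is a proper subgroup of $Z$. Hence
$Z\subseteq\soc(G)$. It follows that $a\cdot b=(a*b)\cdot(a+b)$, so
$\lambda_{a\cdot b}=\lambda_{a+b}$, and \eqref{star} becomes $(a+b)*c=a*c+b*c$. Thus $*$ is a
non-zero biadditive map $G/Z\times G/Z\to Z$. Conversely, any such map defines a nilpotent
ring, so rows 2--11 are braces.

\subsection{$G/Z$ cyclic}

Let $x$ generate the additive group $G/Z$. Then $w=x*x$ generates $Z$, and $p^2x=mw$ with
$0\leq m<p$. If $m=0$, we have row 3, with $y=w$ and $z=px$. Otherwise $mx$ generates $(G,+)$
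and $(mx)*(mx)=p^2(mx)$, which gives row 2.

\subsection{$G/Z$ not cyclic}

Multiplication by $p$ induces a linear map from the plane $G/Z$ to $Z$. Hence there is a triple
$x,y,z$ such that $x,y$ give a basis of $G/Z$, $z$ generates $Z$, $py=0$, and $px=\nu z$ with
$\nu\in\{0,1\}$. Then $(G,+)=E_\nu$ and
$$a*a'=(Aii'+Bij'+Cji'+Djj')z.$$
We must classify the non-zero quadruples $(A,B,C,D)$ over $\Z/(p)$ up to a change of triple.
Below, $s$ and $t$ are arbitrary non-zero scalars.

\paragraph{Some $y$ satisfies $py=0$ and $y*y\neq0$.}
Use this $y$ in the triple, so that $D\neq0$. Subtract a multiple of $y$ from $x$ to get $C=0$.
Passing to $tx,sy,tz$ replaces $(A,B,D)$ by $(tA,\,sB,\,s^2D/t)$. If $A\neq0$, we arrange in
turn that $A=1$, that $D\in\Delta$ and, using $s=\pm1$, that $0\leq B\leq p/2$. This is row 4.
If $A=0$, we arrange that $B\in\{0,1\}$ and $D=1$, which gives rows 5 and 6.

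An arbitrary change of triple, with determinant $d$ on $G/Z$ and with $z$ replaced by $rz$,
multiplies $B-C$ by $d/r$ and $AD-BC$ by $(d/r)^2$. In rows 4, 5 and 6, the pair
$(B-C,\,AD-BC)$ is $(\tau,\delta)$, $(0,0)$ and $(1,0)$. No two of these pairs are related in
this way, so the braces are pairwise non-isomorphic.

\paragraph{Every $y$ with $py=0$ satisfies $y*y=0$.}
If $\nu=0$, the form is alternating, and rescaling $z$ gives row 7. If $\nu=1$, the condition
says that $D=0$. The possible triples are $tx+uy$, $sy$, $tz$, where $u$ is arbitrary and the
first two elements are taken modulo $Z$. They replace $(A,B,C)$ by
$$(tA+u(B+C),\ sB,\ sC).$$
So a class is determined by $(B,C)$ up to a non-zero scalar and, when $B+C=0$, by whether
$A=0$. The non-zero classes are represented by $(0,\gamma,1)$, $(0,1,0)$, $(1,-1,1)$ and
$(1,0,0)$. These are rows 8--11.

\section{$G*G$ of order $p^2$}\label{big}

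Take $Z$ and $N$ as in Lemma~\ref{flag}. Now $N=G*G$.

\subsection{Non-trivial socle}

Choose $Z=\langle z\rangle$ inside the socle. For $c\in Z$ we have $c+a=c\cdot a$, so
$\lambda_a$ depends only on $a+Z$.

We first show that $N*G\subseteq Z$. Suppose that $n\in N$ and $n*G\not\subseteq Z$. Then
$n*G+Z=N$, so some $n'\in n+Z$ belongs to $n*G=n'*G$. By Lemma~\ref{free}, $n'=0$. But then
$n*G=0$, a contradiction.

Fix $x\notin N$. Every product with a factor in $N$ lies in $Z$, so Lemma~\ref{gens} shows that
$y:=x*x$ lies in $N\setminus Z$. The group $\lambda(G)$ has order at most $p^2$ and is therefore
abelian. Hence
$$y*y=y*(x*x)=x*(y*x)=0.$$
The products with a factor $z$ also vanish. Write
$$x*y=\alpha z,\qquad y*x=\beta z,\qquad px=\mu y+\nu z,$$
with coefficients in $\{0,\dots,p-1\}$. Then
$$py=x*(px)=\mu\alpha z.$$
Thus $\alpha,\beta,\mu,\nu$ determine the additive group and, by Lemma~\ref{gens}, the brace.
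Moreover $(\alpha,\beta)\neq(0,0)$, since otherwise $G*G=\langle y\rangle$ would have order $p$.

Put $m=\mu+\binom p2$. By \eqref{power}, $x^p\in my+Z$ and $my=y^m$. Therefore
$x*x^p=m\alpha z$ and $x^p*x=\lambda_y^m(x)-x=m\beta z$. Since $x$ commutes with $x^p$,
\begin{equation}\label{key}
\Bigl(\mu+\tbinom p2\Bigr)(\alpha-\beta)\equiv0\pmod p.
\end{equation}

\paragraph{Case $\mu=0$.}
Rescale $z$ so that $\nu\in\{0,1\}$. Then $(G,+)=E_\nu$, and \eqref{key} says that $p$ is odd
or $\alpha=\beta$.

Under this condition \eqref{family} defines a brace. To see this, put
$f(a)=\beta j+(\alpha-\beta)\binom i2\in\Z/(p)$, which depends only on $i$ and $j$ modulo $p$.
The map $a'\mapsto a*a'$ is the nilpotent endomorphism of $E_\nu$ given by
$$a*x=iy+f(a)z,\qquad a*y=\alpha iz,\qquad a*z=0.$$
Modulo $p$, the first two coordinates of $a\cdot a'$ are $i+i'$ and $j+j'+ii'$. Hence
$f(a\cdot a')=f(a)+f(a')+\alpha ii'$. This gives \eqref{star} for $c=x$, and the cases $c=y,z$
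are immediate. This brace has the same nine products as $G$, so it is $G$.

Isomorphisms between these braces preserve $N=G*G$ and $Z=G*N+N*G$. So we only have to see how
$(\alpha,\beta)$ depends on $x$ and $z$. The other choices are $\tilde x\in tx+N$ and
$\tilde z=sz$, with $s,t$ non-zero modulo $p$. As $p\tilde x=t\nu z$, we need $s=t$ when
$\nu=1$. By \eqref{family}, $\tilde y=\tilde x*\tilde x$ lies in $t^2y+Z$, and
$$\tilde x*\tilde y=t^3\alpha z,\qquad \tilde y*\tilde x=t^3\beta z.$$
Thus $(\alpha,\beta)$ is multiplied by $t^3/s$. This is an arbitrary non-zero scalar if $\nu=0$,
and an arbitrary non-zero square if $\nu=1$. We obtain exactly row 13.

\paragraph{Case $\mu\neq0$, $\alpha=\beta$.}
Here $p^2x=\mu^2\alpha z\neq0$, so $x$ generates $(G,+)$ and $y=upx$ with $u$ prime to $p$. The
nine products are those of the nilpotent ring $(lx)*(l'x)=upll'x$, so $G$ is this ring. The map
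$lx\mapsto ul$ is an isomorphism onto row 12.

\paragraph{Case $\mu\neq0$, $\alpha\neq\beta$.}
By \eqref{key}, $p=2$ and $\mu=1$.

If $(\alpha,\beta)=(1,0)$, then $4x=z$, so $x$ generates $(G,+)$ and $y$ is $2x$ or $6x$. Thus
$\lambda_x$ is multiplication by $3$ or $7$, while $\lambda_y=\lambda_z=\id$. These are the
values in rows 14 and 15. Both rows are braces, because in them $a\cdot a'\equiv a+a'\pmod2$,
and $3^2\equiv7^2\equiv1\pmod8$.

If $(\alpha,\beta)=(0,1)$, then $2y=0$, $G*N=0$ and $x*x=2x+\nu z$. The element
$\tilde x=x\cdot y=x+y$ satisfies $2\tilde x=2x$ and, by \eqref{star},
$\tilde x*\tilde x=x*x+z$. So we may assume that $\nu=0$. After exchanging the names of $y$ and
$z$, the non-zero products of generators are $x*x=z=2x$ and $z*x=y$, as in row 16. That row
satisfies \eqref{star}. Indeed, $a*(b*c)=0$ there, and the coordinates $i$ and $k$ add modulo
$2$ under multiplication, because the term $ii'z$ cancels the carry in $a+a'$.

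\medskip
For $p=2$, the multiplicative groups found in Section~\ref{groups} separate rows 12, 14 and 15
from each other, and row 16 from row 13. All remaining pairs of rows have different additive
groups.

\subsection{Trivial socle}

The normal subgroup $N$ contains a central element $y\neq0$ of the $p$-group $(G,\cdot)$. Then
$y*a=a*y\in Z$ for all $a$. Since the socle is trivial, $y*G=Z$, and so $y\notin Z$ by
Lemma~\ref{free}.

Let $x\notin N$ and $0\neq z\in Z$ be arbitrary, and put $w=z*x$. By Lemma~\ref{free},
$(z*G)\cap Z=0$, so $z*N=0$. As $z$ is not in the socle, $w\neq0$, and hence $w\notin Z$. Also
$pw=z*(px)=0$. Therefore $N=\langle w\rangle\oplus Z$ is elementary abelian. Since $y$ is
central,
$$y*w=y*(z*x)=z*(y*x)=0.$$
So both $y$ and $z$ act trivially on $N$, which gives $N*N=0$. Consequently the two operations
agree on $N$, and $n\mapsto n*x$ is additive on $N$ by \eqref{star}. Also $y*x\neq0$, so we may
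take $z=y*x=x*y$.

The quotient of $(G,\cdot)$ by $\langle y\rangle$ has order $p^2$ and is abelian. Hence
$$x\cdot z=n\cdot x,\qquad\text{where $n=z+my$ for some $m\in\Z/(p)$.}$$
We use this relation twice. Expanding it gives $x+z=n+x+w+mz$, that is,
$$w=-m(y+z),\qquad\text{and so}\qquad x*w=-mz.$$
Expanding $(x\cdot z)*x=(n\cdot x)*x$ by \eqref{star} gives instead
$$x*w=n*x-z*x=mz.$$
Thus $2m=0$. Since $w\neq0$, we conclude that $p=2$, $m=1$ and $z*x=y+z$.

In particular $(G,\cdot)$ is not abelian, so it has an element of order $4$, which lies outside
$N$. Take it as $x$. The only non-zero element of $N$ that commutes with $x$ is $y$, so
$x\cdot x=y$. Moreover $2x\in N$ and $x*(2x)=2(x*x)=0$, so $2x=\nu z$ with $\nu\in\{0,1\}$.
Hence $(G,+)=E_\nu$, and
\begin{equation}\label{maps}
\lambda_x:(x,y,z)\mapsto(y-x,\ y+z,\ z),\qquad
\lambda_z:(x,y,z)\mapsto(x+y+z,\ y,\ z).
\end{equation}
We can now write down all the products. We have $a*y=iz$ and $(jy+kz)*x=ky+(j+k)z$. Since
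$x+jy+kz=x\cdot(jy+(j+k)z)$, identity \eqref{star} gives $(x+jy+kz)*x=(1+j+k)y+(\nu+j)z$. This
is \eqref{exceptional}.

It remains to show that each $E_\nu$ does carry a brace with trivial socle. Define automorphisms
of $E_\nu$ by \eqref{maps}, and put $\rho(a)=x+\lambda_x(a)$ and $\sigma(a)=z+\lambda_z(a)$.
For both values of $\nu$, their cycle decompositions are
\begin{align*}
\rho&=(0,\ x,\ y,\ x+y+z)\,(z,\ x+z,\ y+z,\ x+y),\\
\sigma&=(0,\ z)\,(y,\ y+z)\,(x,\ x+y)\,(x+z,\ x+y+z).
\end{align*}
So $\sigma\rho\sigma=\rho^{-1}$, and $\langle\rho,\sigma\rangle$ is a transitive dihedral group
of order $8$. It is therefore regular and defines a brace. Every non-trivial normal subgroup
contains $\rho^2$, whose linear part sends $x$ to $x+z$. Hence the socle is trivial, and we
have row 17.

\section{Socles and multiplicative groups}\label{groups}

The socle is the set of $a$ such that $a*a'=0$ for all $a'$, and its order can be read from
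each formula. The group $(G,\cdot)$ is abelian exactly when the formula is symmetric in $a$
and $a'$. By the list in Section~\ref{prelim}, it is then determined by the number of solutions
of $a^p=0$, which we count with \eqref{power}.

In rows 2 and 12, $a^p$ is a unit multiple of $pa$, so the group is cyclic. The one exception is
row 12 with $p=2$, where $a\cdot a=2a(1+a)$ has four zeros. In rows 14 and 15, $a\cdot a=2a$ for
even $a$, while for odd $a$ it equals $4$ and $0$ respectively. Row 17 was settled above. For the
other non-trivial rows,
$$a^p=\begin{cases}
iz+\binom p2i^2y&\text{in row 3,}\\[2pt]
\nu iz+\binom p2\,a*a&\text{in rows 4--11,}\\[2pt]
\bigl(\nu+\binom p3\alpha\bigr)iz+\binom p2i^2y&\text{in row 13,}\\[2pt]
iky&\text{in row 16.}
\end{cases}$$
In row 13 we used $a*(a*a)=\alpha i^3z$ and $\binom p3i^3\equiv\binom p3i\pmod p$. For odd $p$,
the terms with $\binom p2$ vanish, and the exponent is the one stated. For $p=2$, counting the
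zeros of these expressions gives the last column of the table: $E_0$, $D_4$, $E_1$ and $Q$
correspond to $8$, $6$, $4$ and $2$ zeros. This completes the proof of Theorem~\ref{thm}.\qed

\end{document}
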